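\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\G{\Gamma}
\def\a{\alpha}
\def\e{\epsilon}
\newcommand{\0}{{\bf 0}}
\newcommand{\Hs}{\mathcal{H}^s}
\newcommand{\Leb}{\mathcal{L}^1}
\newcommand{\LL}{\mathfrak{L}_s}
\DeclareMathOperator{\tang}{Tan}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disth}{dist_H}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\exc}{excess}
\numberwithin{equation}{section}

\title{A classification of the typical tangents of H\"older curves}
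\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 26A16, 28A75, 54F15}
\keywords{H\"older curves, tangents, regular maps, self-similar sets}

\begin{document}

\begin{abstract}
Shaw and Vellis showed that a $(1/s)$-H\"older curve can have infinitely many topologically distinct tangents at $\Hs$-almost every point. For all $1<s<N$, we determine exactly which sets can be typical tangents of such a curve in $\R^N$, and which of them can occur together. At almost every point, each tangent is a finite union of regular H\"older images of $\R$, with bounds that depend only on the point. Conversely, for any given bound, a single Ahlfors regular curve has all of these sets as tangents at almost every point. We also construct a curve that has continuum many topologically distinct tangents at every point, none of which is homeomorphic to a tangent of a self-similar set. This answers a question of Badger and Vellis in the negative.
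\end{abstract}

\maketitle

\section{Introduction}

The geometric form of Rademacher's Theorem says that a Lipschitz curve becomes a straight line when it is magnified at a typical point. To be precise, a \emph{tangent} of a closed set $X\subset\R^N$ at $x\in X$ is a limit, in the Attouch-Wets topology, of sets $r_j^{-1}(X-x)$ with $r_j\to0$; see \cite{BL} and \textsection\ref{sec:tan}. We write $\tang(X,x)$ for the collection of these limits. If $\G$ is a Lipschitz curve, then $\tang(\G,x)$ consists of a single line for $\mathcal{H}^1$-a.e. $x\in\G$ \cite[Theorem 1.1]{SV}. Badger, Krandel, and Vellis \cite{BKV} extended this to Lipschitz and Sobolev images of balls of any dimension.

This paper concerns the same problem for \emph{$(1/s)$-H\"older curves} with $s>1$, that is, for images of $(1/s)$-H\"older maps on $[0,1]$. These curves take the place of Lipschitz curves in the study of rectifiability in non-integer dimensions \cite{BV,BNV}. Shaw and Vellis \cite[Theorem 1.2]{SV} found, for each $s>1$, a $(1/s)$-H\"older curve of positive $\Hs$ measure in some Euclidean space with an infinite sequence of pairwise non-homeomorphic tangents at almost every point. They asked whether typical tangents of H\"older curves must be connected, and whether they are H\"older images of $\R$. The one later general result that we know of is in \cite{BKV}, where tangents of H\"older images are identified with approximate tangents.

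We give a complete description of typical tangents. The role of the straight line is played by the following sets.

\begin{definition}\label{def:reg}
Let $s,M\geq1$ and let $I\subset\R$ be a nondegenerate closed interval, possibly unbounded. A map $g:I\to\R^N$ is \emph{$(s,M)$-regular} if
\[ |g(t)-g(t')|^s\leq M|t-t'| \qquad\text{and}\qquad \Leb\big(g^{-1}(B(y,r))\big)\leq Mr^s\]
for all $t,t'\in I$, $y\in\R^N$, and $r>0$. When $I=\R$, we call $g(\R)$ an \emph{$(s,M)$-regular line}. We denote by $\LL(\R^N;M)$ the family of subsets of $\R^N$ that contain the origin $\0$ and are unions of at most $M$ many $(s,M)$-regular lines.
\end{definition}

These are the regular maps of David and Semmes \cite{DS} on the snowflaked interval $(I,|\cdot|^{1/s})$. They need not be injective. Our main result says that typical tangents are finite unions of regular lines, and that there is no other restriction on them.

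\begin{theorem}\label{thm:main}
Let $N\geq2$ and $1<s<N$.
\begin{enumerate}
\item If $\G\subset\R^N$ is a $(1/s)$-H\"older curve, then for $\Hs$-a.e. $x\in\G$ there exists $M\geq1$ such that
\[\tang(\G,x)\subset\LL(\R^N;M).\]
\item For each $M\geq1$ there exists an Ahlfors $s$-regular $(1/s)$-H\"older curve $\G\subset\R^N$ such that
\[\tang(\G,x)\supset\LL(\R^N;M)\qquad\text{for $\Hs$-a.e. $x\in\G$.}\]
If $N\geq3$, then $\G$ can be chosen to be an arc.
\end{enumerate}
\end{theorem}

Thus, the members of a family $\mathcal{F}$ occur simultaneously as tangents of some $(1/s)$-H\"older curve in $\R^N$, on a set of positive $\Hs$ measure, if and only if $\mathcal{F}\subset\LL(\R^N;M)$ for some $M$. The theorem covers every exponent for which the problem was open. The case $s=1$ was discussed above, for $s=N$ the Lebesgue density theorem shows that $\R^N$ is the only typical tangent, and for $s>N$ the measure $\Hs$ vanishes. We make no claim about arcs in the plane.

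Sets with universal tangent spaces have been constructed before. Chen and Rossi \cite{CR} did so for compact sets, Shaw and Vellis \cite[Appendix A]{SV} for a single point of a Lipschitz curve, and Shaw \cite{Shaw} for pseudotangents along uniformly disconnected subsets of Lipschitz curves. The added difficulty in Theorem \ref{thm:main}(2) is that universality is required on a set of positive measure in the critical dimension $s$.

The two questions of Shaw and Vellis have the following answer.

\begin{corollary}\label{cor:conn}
Let $N\geq2$ and $1<s<N$.
\begin{enumerate}
\item At $\Hs$-a.e. point of a $(1/s)$-H\"older curve in $\R^N$, every tangent has finitely many components, each of which is a $(1/s)$-H\"older image of $\R$, and at least one tangent is connected.
\item For each $q\in\N$ there exists an Ahlfors $s$-regular $(1/s)$-H\"older curve in $\R^N$ that has, at $\Hs$-a.e. point and for each $k\in\{1,\dots,q\}$, a tangent with exactly $k$ components.
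\end{enumerate}
\end{corollary}

In particular, no single curve satisfies Theorem \ref{thm:main}(2) for all $M$.

\subsection{Comparison with self-similar sets}
As in \cite{SV}, a \emph{self-similar set} is the attractor of finitely many contracting similarities of a Euclidean space that satisfy the open set condition. At almost every point, the curves of Shaw and Vellis have some tangent that is not bi-Lipschitz to a typical tangent of a self-similar set \cite[Theorem 1.3]{SV}. Badger and Vellis asked whether, at typical points of any H\"older curve, at least one tangent is bi-Lipschitz to a typical tangent of a connected self-similar set \cite[Question 1.4]{SV}. Our second theorem shows that this fails, even with homeomorphisms in place of bi-Lipschitz maps and with no exceptional points on either side.

\begin{theorem}\label{thm:ss}
For each $N\geq2$ and $1<s<N$ there exists an Ahlfors $s$-regular $(1/s)$-H\"older curve $\G\subset\R^N$ with the following properties at \emph{every} $x\in\G$.
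\begin{enumerate}
\item The space $\tang(\G,x)$ contains continuum many pairwise non-homeomorphic sets.
\item No element of $\tang(\G,x)$ is homeomorphic to a tangent of any self-similar set at any point.
\end{enumerate}
\end{theorem}

Applying Theorem \ref{thm:main}(1) to this curve shows that $\LL(\R^N;M)$ contains continuum many topological types when $M$ is large. Hence, so do the typical tangent spaces of the corresponding curves and arcs in Theorem \ref{thm:main}(2).

\subsection{Outline of the proofs}
In Section \ref{sec:typical} we prove Theorem \ref{thm:main}(1) by blowing up the parameterization along with the curve. A density argument bounds the number of separate passages of the curve near a typical point. The principle that a blow-up of a map whose image has positive measure can be regular is due to David and Semmes \cite[Chapter 12]{DS}. Here we need to account for the whole of every tangent.

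Both constructions use the classical device of replacing each edge of a polygonal path by a small copy of a \emph{generator}. In Section \ref{sec:systems} we show that if the generators are lattice walks that repeat no edge, then their regularity constants do not accumulate from one level to the next. In Section \ref{sec:approx} we approximate any element of $\LL(\R^N;M)$, to any precision, by generators with a fixed regularity constant. A coloring argument separates the different passages of the path. In Section \ref{sec:proof} we use each of countably many generators infinitely often and, as in \cite{SV}, apply a Borel-Cantelli argument.

For Theorem \ref{thm:ss}, in Section \ref{sec:top} we build curves out of a tree of small graphs of two shapes, where the shape at depth $d$ is prescribed by a binary sequence. Every open subset of such a curve remembers the frequency of that sequence, and an irrational frequency rules out topological self-similarity. In Section \ref{sec:ss} we let the frequency vary with the scale.

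\section{Preliminaries}

For the rest of the paper we fix $N\geq2$ and $s\in(1,N)$, and all constants may depend on them. We abbreviate $\LL(M)=\LL(\R^N;M)$. Balls $B(x,r)$ are open, $e_1,\dots,e_N$ is the standard basis, and $\disth$ is the Hausdorff distance. A nondegenerate compact set $X$ is \emph{Ahlfors $s$-regular} if $\Hs(X\cap B(x,r))$ is comparable to $r^s$ for $x\in X$ and $0<r\leq\diam X$. Embeddings are topological embeddings, and a \emph{circle} is a simple closed curve.

\subsection{Tangents}\label{sec:tan}
Set $\exc(A,A')=\sup_{a\in A}\dist(a,A')$. Closed sets $X_j\ni\0$ converge to a closed set $T\ni\0$ in the \emph{Attouch-Wets topology} if, for all $R>0$,
\[\exc(X_j\cap\overline{B}(\0,R),T)\to0\qquad\text{and}\qquad\exc(T\cap\overline{B}(\0,R),X_j)\to0.\]
With this topology, the closed subsets of a Euclidean space that contain $\0$ form a compact metrizable space \cite[Theorem 3.1.7]{Beer}, \cite[Lemma 8.2]{DS}. A diagonal argument shows that $\tang(X,x)$ is closed in this space.

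\begin{lemma}\label{lem:cover}
Let $X_j\to T$ as above and let $R>0$. Suppose that
\[X_j\cap B(\0,R)\subset Y_j^1\cup\dots\cup Y_j^q\subset X_j\]
for all $j$, where the compact sets $Y^i_j$ converge to compact sets $Y^i$ in Hausdorff distance. Then $Y^i\subset T$ for all $i$, and every nonempty open subset of $T\cap B(\0,R)$ has a nonempty open subset that lies in a single $Y^i$.
\end{lemma}

\begin{proof}
Passing to the limit gives $T\cap B(\0,R)\subset\bigcup_iY^i\subset T$. A nonempty open subset of $T$ cannot be covered by finitely many nowhere dense sets.
\end{proof}

\subsection{Regular maps}
We record some direct consequences of Definition \ref{def:reg}.

\begin{rem}\label{rem:reg}
Let $g:I\to\R^N$ be $(s,M)$-regular.
\begin{enumerate}
\item If $\phi$ is a similarity of ratio $\lambda$, then $t\mapsto\phi(g(\lambda^{-s}t))$ is $(s,M)$-regular on $\lambda^sI$. Hence $\LL(M)$ is invariant under dilations and orthogonal maps.
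\item Composing $g$ with a bi-Lipschitz map of $\R^N$, or with an affine change of parameter, changes $M$ by a factor that depends only on the bi-Lipschitz constant of that map.
\item A concatenation of $q$ many $(s,M)$-regular paths is $(s,q^sM)$-regular.
\item The measure $g_\#\Leb$ gives mass between $M^{-1}r^s$ and $Mr^s$ to each ball of radius $r\leq\diam g(I)$ centered on $g(I)$. Hence, if $I$ is compact, then $g(I)$ is Ahlfors $s$-regular by \cite[Theorem 6.9]{Mattila}.
\item The map $g$ is proper, since otherwise the preimage of some ball would contain infinitely many disjoint unit intervals. Hence regular lines are closed.
\end{enumerate}
\end{rem}

\section{Tangents of H\"older curves at typical points}\label{sec:typical}

The following proposition contains Theorem \ref{thm:main}(1).

\begin{proposition}\label{prop:typical}
Let $\G\subset\R^N$ be a $(1/s)$-H\"older curve. For $\Hs$-a.e. $x\in\G$, the space $\tang(\G,x)$ is contained in some $\LL(M)$ and has a connected element.
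\end{proposition}

Write $\G=f([0,1])$, where $|f(t)-f(t')|^s\leq H|t-t'|$ and $H\geq1$. Let $\mu=f_\#\Leb$. The H\"older condition shows that $\mu$-null subsets of $\G$ are $\Hs$-null.

\begin{lemma}\label{lem:density}
For $\Hs$-a.e. $x\in\G$ there exists $L\in\N$ such that
\begin{equation}\label{eq:density}
\limsup_{\rho\to0}\rho^{-s}\mu(B(x+\rho y,\rho r))\leq2^sLr^s\qquad\text{for all $y\in\R^N$ and $r>0$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $E_L$ be the closed set of those $x\in\G$ with $\mu(B(x,r))\leq Lr^s$ for all $r>0$. By the $5r$-covering theorem, $\G\setminus E_L$ is covered by balls $B(x_i,5r_i)$, where the balls $B(x_i,r_i)$ are disjoint and $\mu(B(x_i,r_i))>Lr_i^s$. Then $\sum_ir_i^s\leq1/L$. It follows that $\Hs(\G\setminus\bigcup_LE_L)=0$.

By the density theorem for Radon measures \cite[Corollary 2.14]{Mattila}, we have $\mu(B(x,\rho)\setminus E_L)=o(\rho^s)$ at $\mu$-a.e., and hence at $\Hs$-a.e., point $x\in E_L$. Fix such an $x$. If $B(x+\rho y,\rho r)$ meets $E_L$, then its measure is at most $L(2\rho r)^s$. Otherwise it lies in $B(x,\rho(|y|+r))\setminus E_L$, which has measure $o(\rho^s)$.
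\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:typical}]
Fix $x\in\G\setminus\{f(0),f(1)\}$ satisfying \eqref{eq:density}, and set $M=2^sLH$. A \emph{configuration of size $q$} consists of scales $r_j\to0$ and $q$ sequences $(u_j^1)_j,\dots,(u_j^q)_j$ in $[0,1]$ such that
\[\sup_j\frac{|f(u_j^i)-x|}{r_j}<\infty\quad\text{for all $i$},\qquad\lim_{j\to\infty}\frac{|u_j^i-u_j^{i'}|}{r_j^s}=\infty\quad\text{for $i\neq i'$.}\]
Every sequence of scales carries a configuration of size $1$.

Given a configuration, define $g_j^i(t)=r_j^{-1}(f(u_j^i+r_j^st)-x)$. Since $f(u_j^i)\to x$, the points $u^i_j$ eventually stay away from $0$ and $1$, so the domains of these maps exhaust $\R$. By the Arzel\`a-Ascoli theorem, along a subsequence, $g_j^i$ converges locally uniformly to a map $g^i:\R\to\R^N$ with $|g^i(t)-g^i(t')|^s\leq H|t-t'|$. For each $A>0$, the $q$ intervals $u_j^i+r_j^s[-A,A]$ are disjoint for large $j$. Applying Fatou's lemma and \eqref{eq:density}, and then letting $A\to\infty$, we get
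\begin{equation}\label{eq:sum}
\sum_{i=1}^q\Leb\big((g^i)^{-1}(B(y,r))\big)\leq2^sLr^s\qquad\text{for all $y\in\R^N$ and $r>0$.}
\end{equation}
Thus each $g^i$ is $(s,M)$-regular. For $y=\0$ and large $r$, the $i$-th term of \eqref{eq:sum} is at least $(r-|g^i(0)|)^s/H$. Letting $r\to\infty$ gives $q\leq M$.

Suppose now that $r_j^{-1}(\G-x)\to T$. Among the configurations whose scales form a subsequence of $(r_j)$, choose one of largest size $q$, and pass to limits $g^1,\dots,g^q$ as above. We claim that
\begin{equation}\label{eq:union}
T=g^1(\R)\cup\dots\cup g^q(\R).
\end{equation}
Each $g^i(\R)$ is clearly contained in $T$. Conversely, any $y\in T$ is a limit of points $r_j^{-1}(f(u_j)-x)$. By maximality, adding $(u_j)$ does not produce a configuration. Hence, for some $i$ and along a subsequence, $r_j^{-s}(u_j-u_j^i)$ converges to some $t\in\R$, and then $y=g^i(t)$. This proves \eqref{eq:union}, so $T\in\LL(M)$.

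To find a connected tangent, take a configuration of largest size among all configurations. If $\lambda_j\to\infty$ slowly enough, then the same sequences $(u_j^i)_j$ form a configuration with the scales $\lambda_jr_j$. Along a subsequence these scales produce a tangent, and \eqref{eq:union} applies to it. Now $g^i(0)=\0$ for all $i$, so this tangent is connected.
\end{proof}

\section{Curves generated by lattice walks}\label{sec:systems}

\subsection{Generators}
Define the \emph{diamond}
\[D=\left\{x\in\R^N:|x_l|\leq\tfrac12\min\{x_1,1-x_1\}\text{ for }l=2,\dots,N\right\},\]
which has diameter at most $\sqrt N$. An \emph{edge} is a unit segment with endpoints in $\Z^N$. For each oriented edge $e=[p,p']$, fix once and for all an isometry $\sigma_e$ of $\R^N$ that preserves $\Z^N$ and satisfies $\sigma_e(\0)=p$ and $\sigma_e(e_1)=p'$. The set $D_e=\sigma_e(D)$ depends only on the unoriented edge.

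Diamonds of distinct edges meet only at common endpoints. Indeed, $D_e$ contains no lattice points other than the endpoints of $e$. If $e=[p,p+e_i]$ and $x\in D_e$ is not an endpoint, then $\dist(x_i,\Z)>\dist(x_l,\Z)$ for all $l\neq i$. Moreover, $p_i=\lfloor x_i\rfloor$, and $p_l$ is the integer nearest to $x_l$ for $l\neq i$. Thus $x$ determines $e$.

\begin{definition}
Let $n,m\geq2$ be integers. An \emph{$(n,m)$-generator} is a sequence $P=(p_0,\dots,p_m)$ in $\Z^N$ with $p_0=\0$ and $p_m=ne_1$, such that the segments $[p_{i-1},p_i]$ are edges, are distinct as sets, and have their diamonds contained in $nD$. Its \emph{weight} is $m/n^s$. It is \emph{simple} if the points $p_i$ are distinct. It is \emph{$C$-regular} if, for all $i,j$, all $y\in\R^N$, and all $r\geq1$,
\begin{equation}\label{eq:gen}
|p_i-p_j|^s\leq C|i-j|\qquad\text{and}\qquad\card\{i:p_i\in B(y,r)\}\leq Cr^s.
\end{equation}
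\end{definition}

Every generator is $C$-regular for some $C$, and the weight of a $C$-regular generator lies between $C^{-1}$ and $C(2\sqrt N)^s$. The inclusion $D_e\subset nD$ holds if $e\subset[\0,ne_1]$. Since $D_e$ lies within $\ell^\infty$-distance $1/4$ of $e$, it also holds if
\begin{equation}\label{eq:inside}
1+\max_{l\geq2}|x_l|\leq\tfrac12\min\{x_1,n-x_1\}\qquad\text{for all $x\in e$.}
\end{equation}

We fix two simple generators. The first is $P_-=(\0,e_1,2e_1)$, which has weight $\theta_-=2^{1-s}<1$. For the second, let $n=20q$ and choose a lattice path that starts at the origin and visits each point of $\{0,\dots,q\}^{N-1}$ exactly once. Walk along the first axis to $5qe_1$. Then run through the $10q$ slices $\{i\}\times\{0,\dots,q\}^{N-1}$, $5q\leq i<15q$, in order, following that path alternately forwards and backwards. This ends on the axis, along which we continue to $ne_1$. By \eqref{eq:inside} the result is a generator $P_+$. It has at least $10q^N$ edges and $s<N$, so we can fix $q$ such that its weight satisfies $\theta_+>1$.

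\begin{lemma}\label{lem:pad}
For each $c\geq1$ there exists $L\geq1$ with the following property. In any sequence of numbers from $[c^{-1},c]$, one can insert at most $L$ terms from $\{\theta_-,\theta_+\}$ after each term so that all partial products of the new sequence lie in $[L^{-1},L]$.
\end{lemma}

\begin{proof}
After each original term, insert $\theta_+$ until the partial product is at least $1$, and then insert $\theta_-$ until it is at most $1$. The product now lies in $(\theta_-,1]$, so the next round starts in $[c^{-1}\theta_-,c]$.
\end{proof}

\subsection{Systems of generators}
Let $(n_k,m_k)_{k\geq1}$ be a sequence of pairs of integers. A \emph{word} of length $|w|=k$ is a string $w=i_1\cdots i_k$ with $1\leq i_j\leq m_j$, and $\varepsilon$ is the empty word. A \emph{system} assigns to each word $w$ an $(n_{|w|+1},m_{|w|+1})$-generator $P_w$. We say that $P_w$ is used at \emph{level} $|w|+1$. Set
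\[\rho_k=(n_1\cdots n_k)^{-1}\qquad\text{and}\qquad\delta_k=(m_1\cdots m_k)^{-1},\]
so that $\rho_k^s/\delta_k$ is the product of the weights at the first $k$ levels.

Let $\phi_\varepsilon$ be the identity, and if $P_w=(p_0,\dots,p_m)$ is an $(n,m)$-generator, let
\[\phi_{wi}=\phi_w\circ\left(n^{-1}\sigma_{[p_{i-1},p_i]}\right).\]
Then $\phi_w$ is $\rho_{|w|}$ times an isometry that preserves $\Z^N$. Write $D_w=\phi_w(D)$ and $\partial_w=\{\phi_w(\0),\phi_w(e_1)\}$, and note that $D_{wi}\subset D_w$.

Divide $[0,1]$ into closed intervals $I_w$ of length $\delta_k$, indexed in lexicographic order by the words of length $k$. Let $f_k$ be the continuous map that runs affinely from $\phi_w(\0)$ to $\phi_w(e_1)$ on each $I_w$. For $l\geq k$, the map $f_l$ sends $I_w$ into $D_w$ and agrees with $f_k$ at the endpoints of $I_w$. Hence $f_k$ converges uniformly to a path $f:[0,1]\to D$ from $\0$ to $e_1$. We call $\G=f([0,1])$ the \emph{curve of the system}. Its \emph{cells} $\G_w=f(I_w)$ satisfy $\partial_w\subset\G_w\subset D_w$.

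\begin{proposition}\label{prop:system}
Every system has the following properties.
\begin{enumerate}
\item If $u\neq w$ and $|u|=|w|$, then $D_u\cap D_w\subset\partial_u\cap\partial_w$. The number of sets $D_w$ with $|w|=k$ that meet a ball of radius $R\rho_k$ is bounded in terms of $R$.
\item If all the generators are simple, then $f$ is injective.
\item If all the generators are $C$-regular and $C^{-1}\leq\rho_k^s/\delta_k\leq C$ for all $k$, then $f$ is $(s,M)$-regular for some $M=M(C)$. In particular, $\G$ is an Ahlfors $s$-regular $(1/s)$-H\"older curve.
\end{enumerate}
\end{proposition}

\begin{proof}
For $|w|=k$, the set $D_w$ is the diamond of the edge $\phi_w([\0,e_1])$ of the lattice $\rho_k\Z^N$. For (1) it suffices to show that these edges are distinct, which follows by induction. The edges of $wi$ and $wj$, $i\neq j$, are distinct by the definition of a generator. The edges of $ui$ and $wj$, $u\neq w$, are distinct because $D_u\cap D_w$ is finite.

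If the generators are simple, then by (1) and induction the polygonal path $f_k$ repeats no vertex. Hence $D_u\cap D_w=\emptyset$ whenever $|u|=|w|$ and $I_u\cap I_w=\emptyset$. Two distinct parameters lie in such intervals once $k$ is large, and (2) follows.

In the proof of (3), implicit constants depend only on $C$. Let $|w|=k$, $P_w=(p_i)_i$, $t\in I_{wi}$, and $t'\in I_{wj}$. By \eqref{eq:gen},
\begin{equation}\label{eq:holder}
|f(t)-f(t')|^s\leq\rho_{k+1}^s\big(|p_i-p_j|+2\sqrt N\big)^s\lesssim\delta_{k+1}(|i-j|+1)\lesssim|t-t'|+\delta_{k+1}.
\end{equation}
Given arbitrary $t<t'$, choose $k\geq0$ with $\delta_{k+1}<t'-t\leq\delta_k$. Then $[t,t']$ is covered by at most two consecutive intervals $I_w$ with $|w|=k$. Applying \eqref{eq:holder} in each gives $|f(t)-f(t')|^s\lesssim|t-t'|$.

The bound on $\Leb(f^{-1}(B(y,r)))$ is trivial for $r\geq1$, so suppose that $\rho_{k+1}\leq r<\rho_k$. By (1), the ball $B(y,r)$ meets boundedly many $D_w$ with $|w|=k$. Fix one of them. If $D_{wi}$ meets $B(y,r)$, then the vertex $p_i$ of $P_w$ lies in a ball of radius $r/\rho_{k+1}+\sqrt N$ that does not depend on $i$. By \eqref{eq:gen}, there are $\lesssim(r/\rho_{k+1})^s$ such indices $i$. Therefore $\Leb(f^{-1}(B(y,r)))\lesssim\delta_{k+1}(r/\rho_{k+1})^s\lesssim r^s$.
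\end{proof}

Apply Lemma \ref{lem:pad} to the constant sequence $\theta_-$, and use $P_-$ or $P_+$ at each level accordingly. Proposition \ref{prop:system} then gives an $(s,M_0)$-regular path
\begin{equation}\label{eq:gamma}
\gamma:[0,1]\to D,\qquad\gamma(0)=\0,\quad\gamma(1)=e_1,
\end{equation}
which we fix from now on.

\section{Approximation of tangents by generators}\label{sec:approx}

Call a path $h:[0,1]\to D$ \emph{$M$-admissible} if it is $(s,M)$-regular, $h(0)=\0$, and $h(1)=e_1$. We first place a piece of a given $T\in\LL(M)$ in an admissible path, and then approximate that path by generators.

The maps $\phi_w$ involve orthogonal maps from the finite group $G$ of signed permutation matrices. To compensate for this, the path will contain one copy of $T$ for each element of $G$.

\begin{lemma}\label{lem:glue}
There exist $\beta>0$ and balls $B(c_O,\beta)\subset D$, $O\in G$, with the following property. For each $M\geq1$ there exists $M'\geq1$ such that for every $T\in\LL(M)$, some $M'$-admissible path $h$ satisfies
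\[h([0,1])\cap B(c_O,\beta)=(c_O+O^{-1}T)\cap B(c_O,\beta)\qquad\text{for all $O\in G$.}\]
\end{lemma}

\begin{proof}
We first treat a single ball. Let $c=e_1/2$ and $b=1/100$, so that $\overline{B}(c,3b)\subset D$, and let $S=\partial B(c,2b)$. Write $c+T=\bigcup_ig_i(\R)$ with at most $M$ maps $g_i$, each $(s,M)$-regular. Consider the components of $g_i^{-1}(B(c,2b))$ that meet $g_i^{-1}(B(c,b))$. Their total length is at most $M(2b)^s$. Each is therefore a bounded interval whose endpoints are mapped to $S$, and so has length at least $b^s/M$. Restricting the maps $g_i$ to the closures of these intervals, we get at most $2^sM^3$ paths in $\overline{B}(c,2b)$, with endpoints on $S$, whose union agrees with $c+T$ in $B(c,b)$.

We join these paths by similar copies of $\gamma$, parameterized as in Remark \ref{rem:reg}(1). Any two points of $S$ are linked by a chain of boundedly many points of $S$ with steps at most $b/\sqrt N$. A copy of $\gamma$ spanning one step stays within distance $b$ of $S$, and hence in $D\setminus B(c,b)$. We also join $\0$ to $c-2be_1$, and $c+2be_1$ to $e_1$, by dilated translates of $\gamma$. These too lie in $D\setminus B(c,b)$.

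This produces a path from $\0$ to $e_1$ in $D$ whose image agrees with $c+T$ in $B(c,b)$. The number of pieces and the length of the parameter interval are bounded in terms of $M$, and that length is at least $(\frac12-2b)^s$. By Remark \ref{rem:reg}, after a linear change of parameter the path is admissible with a constant depending only on $M$.

Now write $G=\{O_1,\dots,O_q\}$, and let $h_a$ be the path just constructed for the set $qO_a^{-1}T\in\LL(M)$. Define
\[h(t)=q^{-1}\big((a-1)e_1+h_a(qt-a+1)\big)\qquad\text{for }t\in[\tfrac{a-1}q,\tfrac aq].\]
The lemma holds with $c_{O_a}=q^{-1}(a-\frac12)e_1$ and $\beta=b/q$.
\end{proof}

The next proposition is the main step of the construction. Its point is that $C$ does not depend on the precision of the approximation.

\begin{proposition}\label{prop:discrete}
For each $M\geq1$ there exists $C\geq1$ with the following property. If $h$ is $M$-admissible, then for arbitrarily large $n$ there exists a $C$-regular $(n,m)$-generator $(p_0,\dots,p_m)$ such that
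\begin{equation}\label{eq:approx}
\disth\big(\{p_0/n,\dots,p_m/n\},h([0,1])\big)\leq C/n.
\end{equation}
If $N\geq3$, then the generator can be chosen to be simple.
\end{proposition}

\begin{proof}
The constants $C_1,C_2,K,A_0,A$ below depend only on $M$.

\emph{Step 1: sampling.} Let $\lambda$ be a large integer and let $J=\lceil\lambda^s\rceil$. Choose $z_0,\dots,z_J\in\Z^N$ with $\|z_j-\lambda h(j/J)\|_\infty\leq1$, such that $z_0=\0$, $z_J=\lambda e_1$, and the first coordinate of every other $z_j$ lies in $[0,\lambda-1]$. There exists $C_1\geq1$ such that
\begin{equation}\label{eq:z}
|z_i-z_j|\leq C_1|i-j|^{1/s}\qquad\text{and}\qquad\card\{j:z_j\in B(y,r)\}\leq C_1r^s\quad\text{for $r\geq1$.}
\end{equation}
The first bound follows from the H\"older condition. For the second, the intervals $\{t\in[0,1]:|t-j/J|<1/(2J)\}$ are disjoint and have length at least $1/(2J)$. If $z_j\in B(y,r)$, then $\lambda h$ maps the $j$-th interval into $B(y,r')$, where $r'=r+\sqrt N+M^{1/s}$. Hence there are at most $2JM(r'/\lambda)^s$ such indices.

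\emph{Step 2: coloring.} Call distinct indices $i,j$ \emph{close} if $\|z_i-z_j\|_\infty\leq2C_1+2$. Consecutive indices are close, while $0$ and $J$ are not, since $\lambda$ is large. By \eqref{eq:z}, there exists an integer $K$ such that each index is close to at most $K-2$ others. Set $c_0=c_J=0$, and choose $c_1,\dots,c_{J-1}\in\{1,\dots,K-1\}$ one at a time so that $c_i\neq c_j$ whenever $i,j$ are close. Define
\[y_j=Kz_j+c_j(1,\dots,1).\]
For $0\leq j<J$, let $S_j$ be the lattice path from $y_j$ to $y_{j+1}$ that consists of $N$ straight \emph{legs}, of which the $a$-th changes only the $a$-th coordinate. Each $S_j$ is a simple path. On its $a$-th leg, the $l$-th coordinate is congruent modulo $K$ to $c_{j+1}$ if $l<a$, and to $c_j$ if $l>a$.

Suppose that the $a$-th leg of $S_i$ meets the $b$-th leg of $S_j$, where $i\neq j$ and $a\leq b$. Every point of $S_j$ is within $\ell^\infty$-distance $K(C_1+1)$ of both $Kz_j$ and $Kz_{j+1}$, and likewise for $S_i$. Hence any two distinct indices among $i,i+1,j,j+1$ are close. If $a>1$, then comparing first coordinates gives $c_{i+1}=c_{j+1}$. If $b<N$, then comparing last coordinates gives $c_i=c_j$. Both are impossible, so $a=1$ and $b=N$. The two legs are thus perpendicular and share no edge. If $N\geq3$, then comparing second coordinates also gives $c_i=c_{j+1}$. In that case $i=j+1$, and the legs meet only at $y_i$.

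Therefore, the concatenation of $S_0,\dots,S_{J-1}$ is a walk $W$ from $\0$ to $K\lambda e_1$ that repeats no edge, and repeats no vertex if $N\geq3$.

\emph{Step 3: the ends.} The points $y_j$, and hence the walk $W$, lie in the slab $\{0\leq x_1\leq K\lambda\}$. Each $x\in W$ is within $\ell^\infty$-distance $A_0=K(C_1+2)$ of $K\lambda h([0,1])\subset K\lambda D$, so
\[\max_{l\geq2}|x_l|\leq\tfrac12\min\{x_1,K\lambda-x_1\}+\tfrac32A_0.\]
Let $A=\lceil3A_0+2\rceil$ and $n=K\lambda+2A$. Then every edge of $W+Ae_1$ satisfies \eqref{eq:inside}. Add to this walk the segments $[\0,Ae_1]$ and $[(n-A)e_1,ne_1]$, each of which meets the translated slab in one point. The result is an $(n,m)$-generator $(p_0,\dots,p_m)$, which is simple if $N\geq3$.

\emph{Step 4: regularity.} Each $S_j$ and each of the two end segments has a positive and bounded number of edges. Hence there is a nondecreasing surjection $j:\{0,\dots,m\}\to\{0,\dots,J\}$ that is at most $C_2$-to-one and satisfies
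\[|p_i-Kz_{j(i)}|\leq C_2\qquad\text{for all $i$.}\]
Since $|j(i)-j(i')|\leq|i-i'|$, both bounds in \eqref{eq:gen} follow from \eqref{eq:z}. The sets $\{p_i\}_i$, $\{Kz_j\}_j$, and $K\lambda h([0,1])$ are at bounded Hausdorff distance from one another. Together with $n-K\lambda=2A$, this gives \eqref{eq:approx}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) was proved in Proposition \ref{prop:typical}. For (2), we may increase $M$ so that $\LL(M)\neq\emptyset$; this is possible by (1) applied to $\gamma([0,1])$. Let $\mathcal{T}$ be a countable dense subset of $\LL(M)$. Since tangent spaces are closed, it suffices to obtain each $T\in\mathcal{T}$ as a tangent at almost every point.

For a pair $(T,\ell)\in\mathcal{T}\times\N$, set $r=\beta/(\ell+3)$ and let $h$ be the path that Lemma \ref{lem:glue} gives for $rT\in\LL(M)$. Let $P^{T,\ell}$ be a $C$-regular $(n,m)$-generator for $h$ as in Proposition \ref{prop:discrete}, with $n$ so large that
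\[\e:=\frac{C+\sqrt N}{n}<\frac r{2\ell}.\]
The constant $C$ depends only on $M$. List the pairs $(T,\ell)$ in a sequence in which each appears infinitely often. By Lemma \ref{lem:pad}, we can insert copies of $P_\pm$ in the corresponding sequence of generators so that the partial products of the weights are bounded away from $0$ and $\infty$. Consider the system that uses the $k$-th generator of the new sequence throughout level $k$. By Proposition \ref{prop:system}, its curve $\G=f([0,1])$ is an Ahlfors $s$-regular $(1/s)$-H\"older curve, and is an arc if $N\geq3$.

Fix a pair $(T,\ell)$, with $r,h,n,m,\e$ as above. Let $w$ be a word of length $k$ with $P_w=P^{T,\ell}$. The linear part of $\phi_w$ is $\rho_kO$ for some $O\in G$. By Proposition \ref{prop:system}(1), the sets $\phi_w^{-1}(\G)$ and $\phi_w^{-1}(\G_w)$ agree in $B(c_O,\beta)$, and by \eqref{eq:approx},
\[\disth\big(\phi_w^{-1}(\G_w),h([0,1])\big)\leq\e.\]
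Since $c_O\in h([0,1])$, \eqref{eq:approx} also provides a letter $i(w)$ such that $|\phi_w^{-1}(x)-c_O|\leq\e$ for all $x\in\G_{wi(w)}$. For such an $x$, consider
\[X:=(r\rho_k)^{-1}(\G-x)=r^{-1}O\big(\phi_w^{-1}(\G)-\phi_w^{-1}(x)\big).\]
The set $r^{-1}O(h([0,1])-c_O)$ agrees with $T$ in $B(\0,\ell+3)$, and $2\e/r<1/\ell$. Therefore
\begin{equation}\label{eq:close}
\exc(X\cap\overline{B}(\0,\ell),T)\leq1/\ell\qquad\text{and}\qquad\exc(T\cap\overline{B}(\0,\ell),X)\leq1/\ell.
\end{equation}

All but countably many $t\in[0,1]$ determine a unique sequence of letters $i_1,i_2,\dots$ with $t\in I_{i_1\cdots i_k}$ for all $k$. Under $\Leb$, these letters are independent and uniformly distributed. At each of the infinitely many levels $k+1$ that use $P^{T,\ell}$, the event $i_{k+1}=i(i_1\cdots i_k)$ has probability $1/m$ conditionally on all earlier letters. These events are therefore independent, and almost surely infinitely many of them occur.

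There are countably many pairs $(T,\ell)$. Hence, for a.e. $t$, the point $x=f(t)$ satisfies \eqref{eq:close} for every pair at arbitrarily small scales $r\rho_k$. Letting $\ell\to\infty$ gives $\mathcal{T}\subset\tang(\G,x)$. Finally, $f$ maps $\Leb$-null sets to $\Hs$-null sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conn}]
For (1), by Proposition \ref{prop:typical} we only need to parameterize a component $Y$ of a finite union of regular lines. Such a $Y$ is a union of some of these lines, say $g_1(\R),\dots,g_q(\R)$. As they are closed, any two of them are linked by a chain of intersecting ones. Fix $p\in Y$. For each $k\in\N$, concatenating finitely many pieces of the maps $g_i$ gives a $(1/s)$-H\"older loop in $Y$, based at $p$, that covers $\bigcup_ig_i([-k,k])$. Slow it down so that its H\"older constant is at most $1$ and its parameter interval has length at least $1$. Run these loops one after another on $[0,\infty)$, and stay at $p$ on $(-\infty,0]$. Between any two parameters in different loops there is one that is mapped to $p$. Hence this surjection $\R\to Y$ has H\"older constant at most $2$.

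For (2), a regular line exists by Theorem \ref{thm:main}(1) applied to $\gamma([0,1])$. The map $x\mapsto(1+|x_1|,\dots,1+|x_N|)$ preserves regularity, because it is $1$-Lipschitz and the preimage of a ball is covered by $2^N$ balls of the same radius. Thus $[1,\infty)^N$ contains a regular line. Choose $q$ linear isomorphisms that map $[0,\infty)^N$ to cones that pairwise meet only at $\0$. They give $q$ disjoint regular lines, which we translate together so that the first contains $\0$. For large $M$ and each $k\leq q$, the union of the first $k$ lines is an element of $\LL(M)$ with exactly $k$ components. Now apply Theorem \ref{thm:main}(2).
\end{proof}

\section{Curves without topological self-similarity}\label{sec:top}

\subsection{The curves $Z(\kappa,\omega)$}
Identify $\R^2$ with the span of $e_1,e_2$, and consider the two graphs
\[H_0=\partial[0,4]^2\qquad\text{and}\qquad H_1=\partial[0,2]^2\cup\partial[1,3]^2.\]
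Each is connected, has $16$ edges, and has only vertices of even degree. The graph $H_0$ is a circle, while $H_1$ consists of four arcs that join $(1,2)$ to $(2,1)$ and are otherwise disjoint. We will use two facts.
\begin{enumerate}
\item[(H1)] Each $H_a$ is a union of circles, and any two circles in it share at least two points.
\item[(H2)] The graph $H_1$ does not embed in $H_0$.
\end{enumerate}

The \emph{spine} is the simple $(100,102)$-generator that follows the polygonal path through
\[(0,0),\quad(49,0),\quad(49,1),\quad v=(50,1),\quad(50,0),\quad(100,0).\]
It meets $v+H_a$ only at $v$. For $a\in\{0,1\}$, let $P^a$ follow the spine up to $v$, then an Euler circuit of $v+H_a$, and then the rest of the spine. By \eqref{eq:inside}, $P^0$ and $P^1$ are $(100,118)$-generators. In both, the edges of $v+H_a$ correspond to the letters $52,\dots,67$.

A \emph{schedule} is a sequence $\kappa\in\{+,-,\circ\}^\N$ with infinitely many terms $\circ$. We will use $P_\pm$ at level $k$ if $\kappa_k=\pm$, and $P^0$ or $P^1$ if $\kappa_k=\circ$. The $k$-th letter of a word is \emph{marked} if $\kappa_k=\circ$ and the letter is one of $52,\dots,67$. The \emph{depth} $d(w)$ is the number of marked letters in $w$. A word $w$ is a \emph{node} if $\kappa_{|w|+1}=\circ$.

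Given a schedule $\kappa$ and a sequence $\omega:\{0,1,2,\dots\}\to\{0,1\}$, let $Z=Z(\kappa,\omega)$ be the curve of the system in which
\[P_w=P^{\omega(d(w))}\qquad\text{for every node $w$.}\]
We write $Z_w$ for its cells. An \emph{address} of $x\in Z$ is an infinite word such that $x\in Z_w$ for each of its prefixes $w$. By Proposition \ref{prop:system}(1), all addresses of a point in $Z_w\setminus\partial_w$ begin with $w$.

Let $A_w$ be the set of points that have an address consisting of $w$ followed by unmarked letters only. Then $\phi_w^{-1}(A_w)$ is the curve of a system whose generators are $P_\pm$ and the spine. By Proposition \ref{prop:system}(2), $A_w$ is an arc in $Z_w$ with endpoints $\partial_w$. For a node $w$, define
\[v_w=\phi_w(v/100),\qquad K_w=\bigcup_{i=52}^{67}A_{wi},\qquad X_w=\bigcup_{i=52}^{67}Z_{wi},\qquad U_w=X_w\setminus\{v_w\}.\]
Note that $v_w\in A_w\cap K_w$ and $K_w\subset X_w\subset Z_w\setminus\partial_w$. We call $K_w$ a \emph{block} of depth $d(w)$. The arcs $A_{wi}$ meet only at common endpoints, so $K_w$ is homeomorphic to $H_{\omega(d(w))}$.

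A node $w'$ is a \emph{child} of a node $w$, and $w$ is its \emph{parent}, if $w'$ consists of $w$, one marked letter, and a possibly empty string of unmarked letters. In this case $d(w')=d(w)+1$. Each node has infinitely many children and at most one parent. We use the same terms for the corresponding blocks. The blocks are cyclic elements of $Z$ in the sense of Whyburn \cite{Whyburn}, and the next lemma is all that we need about them.

\begin{lemma}\label{lem:blocks}
The curve $Z$ has the following properties.
\begin{enumerate}
\item For each node $w$, the set $U_w$ is open in $Z$. Every address of a point in $U_w$ begins with $w$ followed by a marked letter.
\item The blocks of two distinct nodes meet if and only if one is a child of the other, and then they meet in exactly one point.
\item Every circle in $Z$ is contained in a block.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:system}(1) and the choice of $P^0,P^1$, the set $U_w$ is the complement in $Z$ of the union of the cells $Z_u$, $|u|=|w|+1$, other than the sixteen that form $X_w$. This gives (1).

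If $w'$ is a child of $w$, then $v_{w'}\in A_{w'}\subset K_w$, so the blocks meet. Conversely, let $x\in K_w\cap K_{w'}$, where $w\neq w'$ and $|w|\leq|w'|$. Since $x\in K_w$, it has an address made of $w$, one marked letter, and then unmarked letters only. Since $x\in Z_{w'}\setminus\partial_{w'}$, this address begins with $w'$. Hence $w'$ is a child of $w$. The letter after $w'$ is unmarked, so $x\notin U_{w'}$ by (1), and thus $x=v_{w'}$. This proves (2).

For (3), we make two observations. First, if $x\in Z_u\setminus A_u$, then $x\in U_w$ for some node $w$ that begins with $u$. Indeed, take an address of $x$ that begins with $u$, and cut it just before the first marked letter after $u$. This gives a node $w$ with $x\in X_w$, and $x\neq v_w$ because $v_w\in A_w\subset A_u$. Second, if a circle $\Sigma$ meets $U_w$, then $\Sigma\subset X_w$. This is because $\Sigma\setminus\{v_w\}$ is connected and $U_w$ is open and closed in $Z\setminus\{v_w\}$.

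Now let $\Sigma\subset Z$ be a circle. It does not lie in the arc $A_\varepsilon$, so $\Sigma\subset X_w$ for some node $w$. As the diameters of the cells tend to $0$, we may take such a $w$ of maximal length. If $\Sigma\not\subset K_w$, then $\Sigma$ meets $Z_{wi}\setminus A_{wi}$ for some marked $i$. The two observations then give a longer node $w'$ with $\Sigma\subset X_{w'}$, which is a contradiction.
\end{proof}

\subsection{Embeddings of open subsets}
We say that $\omega$ has \emph{frequency} $\a$ if $\frac1L\sum_{d<L}\omega(d)\to\a$ as $L\to\infty$.

\begin{proposition}\label{prop:rigid}
Let $\omega,\omega'$ have frequencies $\a,\a'$, and let $V$ be a nonempty open subset of $Z(\kappa,\omega)$.
\begin{enumerate}
\item If $V$ embeds in $Z(\kappa',\omega')$, then $\a\leq\a'$.
\item If $\a$ is irrational, then $V$ has a nonempty open subset in which $V$ does not embed.
\end{enumerate}
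\end{proposition}

\begin{proof}
Choose a node $w$ with $Z_w\subset V$ and set $d=d(w)$. Choose blocks $(K^i)_{i\in\Z}$ such that $K^0=K_w$, the blocks $K^1$ and $K^{-1}$ are distinct children of $K^0$, and $K^{\pm(i+1)}$ is a child of $K^{\pm i}$ for $i\geq1$. Then $K^i\subset V$ has depth $d+|i|$. By Lemma \ref{lem:blocks}(2), $K^i\cap K^{i+1}$ is a single point $x_i$, and $x_{i-1}\neq x_i$.

Let $\psi:V\to Z(\kappa',\omega')$ be an embedding. By (H1) and Lemma \ref{lem:blocks}(2) and (3), each $\psi(K^i)$ lies in a single block $\tilde K^i$. There are circles in $K^i$ and in $K^{i+1}$ through $x_i$, and their images meet in exactly one point. Hence $\tilde K^i\neq\tilde K^{i+1}$ by (H1). One of these two blocks is therefore a child of the other, and $\tilde K^i\cap\tilde K^{i+1}=\{\psi(x_i)\}$. Since $\psi(x_{i-1})\neq\psi(x_i)$, we also have $\tilde K^{i-1}\neq\tilde K^{i+1}$, so these are not both the parent of $\tilde K^i$.

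The depths of the blocks $\tilde K^i$ thus form a two-sided sequence of nonnegative integers with steps $\pm1$ and no local maximum. It follows that, for some integers $d'$ and $u$, the depth of $\tilde K^i$ is $d'+|i-u|$. By (H2),
\begin{equation}\label{eq:mono}
\omega(d+|i|)\leq\omega'(d'+|i-u|)\qquad\text{for all $i\in\Z$.}
\end{equation}
Averaging over $0\leq i<L$ and letting $L\to\infty$ proves (1).

For (2), let $w'$ be a child of $w$. The set $U_{w'}$ is a nonempty open subset of $V$. Suppose that $\psi$ embeds $V$ in $U_{w'}$, so that \eqref{eq:mono} holds with $\omega'=\omega$. Letting $i\to\pm\infty$, we see that both $p=d'-d-u$ and $p=d'-d+u$ satisfy
\[\omega(j)\leq\omega(j+p)\qquad\text{for all large $j$.}\]
If $p\neq0$, then $\omega$ is eventually monotone, and hence eventually constant, on each residue class modulo $|p|$. This would make $\a$ rational. So both values of $p$ vanish, which gives $u=0$ and $d'=d$. The block $\tilde K^0$ then has depth $d$, and each of its points has an address with exactly $d+1$ marked letters. But $\tilde K^0$ meets $U_{w'}$, where by Lemma \ref{lem:blocks}(1) all addresses have at least $d+2$ marked letters. This is a contradiction.
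\end{proof}

\section{Proof of Theorem \ref{thm:ss}}\label{sec:ss}

We say that a nonempty space $T$ has \emph{type} $\a$ if every nonempty open subset of $T$ contains a nonempty open set that is homeomorphic to an open subset of some $Z(\kappa,\omega)$, where $\omega$ has frequency $\a$. This property is preserved by homeomorphisms. A space has at most one type. Indeed, if $T$ has types $\a$ and $\a'$, then some nonempty open subset of $T$ is homeomorphic to open subsets of curves with both frequencies. Proposition \ref{prop:rigid}(1), applied in both directions, gives $\a=\a'$.

\subsection{Tangents of self-similar sets}
The covering argument in the next proof is standard; compare \cite[\textsection5.3]{Hutchinson} and \cite[Proposition 10.1]{SV}.

\begin{lemma}\label{lem:ss}
If $Q$ is a self-similar set, $z\in Q$, and $T\in\tang(Q,z)$, then $T$ does not have irrational type.
\end{lemma}

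\begin{proof}
Let $F_1,\dots,F_k$ be the similarities that define $Q$, let $U$ be the set from the open set condition, and fix a ball $B\subset U$. For $0<r<1$, consider the compositions $F=F_{i_1}\circ\dots\circ F_{i_l}$ stopped the first time that the ratio is at most $r$. Their ratios are comparable to $r$, the sets $F(Q)$ cover $Q$, and the balls $F(B)$ are disjoint. Comparing volumes, we see that boundedly many of the sets $F(Q)$ meet $B(z,r)$.

Let $r_j^{-1}(Q-z)\to T$, and apply this with $r=r_j$. Along a subsequence, the number of pieces that meet $B(z,r_j)$ is constant and the corresponding similarities $r_j^{-1}(F-z)$ converge to similarities. By Lemma \ref{lem:cover}, there exist a similar copy $Q'\subset T$ of $Q$ and a nonempty open subset $V$ of $T$ with $V\subset Q'$.

If $T$ has irrational type, then after shrinking $V$ we may assume that it is homeomorphic to an open subset of some $Z(\kappa,\omega)$ with irrational frequency. On the other hand, every nonempty open subset of $V$ is open in $Q'$. It therefore contains a small similar copy of $Q'$, and hence of $V$. This contradicts Proposition \ref{prop:rigid}(2).
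\end{proof}

\subsection{Construction of the curve}
Fix a compact set $\Lambda\subset[0,1]\setminus\mathbb{Q}$ with the cardinality of the continuum, and a sequence $(\a_\ell)_{\ell\geq0}$ in $\Lambda$ that has every point of $\Lambda$ as a subsequential limit. Set $\a(k)=\a_\ell$ for $\ell^2\leq k<(\ell+1)^2$. For $\a\in\Lambda$, consider the Sturmian sequence
\[\omega_\a(d)=\lfloor(d+1)\a\rfloor-\lfloor d\a\rfloor\in\{0,1\}.\]
The sum of any $L$ consecutive terms of $\omega_\a$ differs from $L\a$ by at most $1$.

Applying Lemma \ref{lem:pad} to the constant sequence $118/100^s$, we get a schedule $\kappa$ in which $\circ$ occurs with bounded gaps, and for which $\rho_k^s/\delta_k$ is bounded away from $0$ and $\infty$. Let $\G$ be the curve of the system with schedule $\kappa$ in which
\[P_w=P^{\omega_{\a(|w|)}(d(w))}\qquad\text{for every node $w$.}\]
Only four generators are used, so by Proposition \ref{prop:system}(3), $\G$ is an Ahlfors $s$-regular $(1/s)$-H\"older curve.

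\begin{lemma}\label{lem:type}
Let $x\in\G$ and $r_j^{-1}(\G-x)\to T$. Let $k_j$ and $L_j\to\infty$ be integers such that $\rho_{k_j}/r_j$ is bounded away from $0$ and $\infty$, the function $\a(\cdot)$ is constant on $[k_j,k_j+L_j]$, and $\a(k_j)\to\a$. Then $T$ has type $\a$.
\end{lemma}

\begin{proof}
Let $w_j$ be any words with $|w_j|=k_j$. Consider the shifted sequences
\[\kappa^j=(\kappa_{k_j+k})_{k\geq1}\qquad\text{and}\qquad\omega^j=\omega_{\a(k_j)}(d(w_j)+\cdot).\]
Along a subsequence, they converge termwise to some $\kappa'$ and $\omega'$. The symbol $\circ$ occurs in $\kappa'$ with bounded gaps, so $\kappa'$ is a schedule. The sum of the first $L$ terms of $\omega'$ differs from $L\a$ by at most $1$, so $\omega'$ has frequency $\a$.

The set $\phi_{w_j}^{-1}(\G_{w_j})$ is the curve of a system that agrees with the system of $Z(\kappa^j,\omega^j)$ on the first $L_j$ levels. For each $L$, the first $L$ levels of the latter depend only on the first $L$ terms of $\kappa^j$ and $\omega^j$. Two systems that agree on $L$ levels have curves within Hausdorff distance $2^{-L}\sqrt N$. Hence, along the subsequence, $\phi_{w_j}^{-1}(\G_{w_j})\to Z(\kappa',\omega')$ in Hausdorff distance.

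Now fix $R>0$. By Proposition \ref{prop:system}(1), boundedly many cells $\G_w$ with $|w|=k_j$ meet $B(x,Rr_j)$. Pass to a subsequence along which their number is constant, the corresponding similarities $r_j^{-1}(\phi_w-x)$ converge, and the sets $\phi_w^{-1}(\G_w)$ converge as above. Each of the sets $r_j^{-1}(\G_w-x)$ then converges to a similar copy of some $Z(\kappa',\omega')$ with frequency $\a$. Since $R$ is arbitrary, Lemma \ref{lem:cover} shows that $T$ has type $\a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Fix $x\in\G$. Given $\a\in\Lambda$, choose $\ell_j\to\infty$ with $\a_{\ell_j}\to\a$, and set $k_j=\ell_j^2$, $L_j=2\ell_j$, and $r_j=\rho_{k_j}$. By Lemma \ref{lem:type}, any subsequential limit of $r_j^{-1}(\G-x)$ has type $\a$. Tangents of different types are not homeomorphic, which proves (1).

For (2), let $r_j^{-1}(\G-x)\to T$ be any tangent. The integers $n_k$ are bounded, so there exist $k_j\to\infty$ with $\rho_{k_j}$ comparable to $r_j$. Let $k_j'$ be the least perfect square greater than $k_j$. Along a subsequence, $k_j'-k_j$ either tends to infinity or is bounded. In the second case replace $k_j$ by $k_j'$, which changes $\rho_{k_j}$ by a bounded factor. In both cases, $\a(\cdot)$ is now constant on $[k_j,k_j+L_j]$ for some $L_j\to\infty$. Along a further subsequence, $\a(k_j)$ converges to some $\a\in\Lambda$. By Lemma \ref{lem:type}, $T$ has the irrational type $\a$. By Lemma \ref{lem:ss}, it is not homeomorphic to a tangent of a self-similar set.
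\end{proof}

\end{document}
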